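\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vw}{\vec{w}}

\title{Active Self-Assembly of Algorithmic Shapes\\ in Optimal Time with an Optimal Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nubot model of active self-assembly, monomers appear, change state and move one another. Woods, Chen, Goodfriend, Dabby, Winfree and Yin showed that the model builds any connected shape on a canvas of $n$ pixels in expected time $O(\log^2 n+t)$ with $O(s+\log n)$ states, given a Turing machine of size $s$ that decides each pixel in time $t$. We reduce the time to $O(\log n+\log t)$ and the number of states to $O((s\log s+\log n)^{1/4})$.

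More generally, a shape printed by a $K$-bit program in $T$ steps can be grown from one monomer in expected time $O(\log T)$ with $O(K^{1/4})$ states. We also prove the converse, for systems in which a monomer creates new monomers at a bounded rate. This determines the trade-off between time and states for every shape, up to constant factors. The main ingredient is an exponential speed-up of arbitrary sequential computation. It also shows that the languages decided by nubots in logarithmic expected time are exactly those in $\mathrm{ZPP}$.
\end{abstract}

\section{Introduction}

Living systems have two ways of getting speed from slow parts. One is division: a population of cells that doubles repeatedly reaches size $n$ after $\log_2 n$ generations. The other is redundancy: when many molecules race to trigger the same event, only the fastest one matters. The nubot model of Woods et al.~\cite{nubots} was designed to capture the first. Here we show that it also captures the second, and that the two together give optimal constructions.

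A nubot system consists of finite-state monomers on a triangular grid. Neighbors interact by asynchronous rules, and one such rule can move a whole rigid body. The main theorem on shapes in~\cite[Theorem~6.1]{nubots} builds a connected shape of size at most $\sqrt n\times\sqrt n$ in expected time $O(\log^2 n+t)$ with $O(s+\log n)$ states. Here $t$ is the time a Turing machine of size $s$ takes to decide one pixel. The term $t$ looks unavoidable, since the machine may be inherently sequential.

We show that $t$ can be replaced by $\log t$. Any shape printed by a $K$-bit program in $T$ steps can be built in expected time $O(\log T)$ with $O(K^{1/4})$ states (Theorem~\ref{thm:shape}). In the setting above this gives time $O(\log n+\log t)$. For example, the time is $O(\log n)$ even if deciding a pixel takes time exponential in the length of its address. As in~\cite{nubots}, the shape is built at scale one, from a single monomer, with or without random agitation.

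Both bounds are optimal, and not merely in the worst case. Suppose a system with $q$ states and bounded growth rate builds a shape in expected time $\tau$. Then the shape has a zero-error program of $O(q^4)$ bits that runs in expected time $2^{O(\tau)}$ (Theorem~\ref{thm:converse}). Our construction accepts such programs, so the two theorems match.

The speed-up comes from a device we call a relay. It is a long rod that any one of $N$ pistons can shift, and whose shift can be seen at $N$ other places. If each piston needs $j$ local steps to fire, the first fires after time about $N^{-1/j}$. Polynomially long relays therefore carry out $T$ dependent steps in constant time. Most of the work lies in building and removing such a machine in time $O(\log T)$ with a fixed set of rules.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:relay} describes the relay. Section~\ref{sec:sim} proves the converse. Section~\ref{sec:lines} develops operations on lines, which Section~\ref{sec:tm} uses to run Turing machines. Section~\ref{sec:shapes} proves the main theorem, and Section~\ref{sec:discussion} lists what remains open.

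\subsection{Related work}

The closest work after~\cite{nubots} is that of Chen, Xin and Woods~\cite{cxw}. They decide every language in $\mathrm{NC}^i$ in expected time $O(\log^{i+3}n)$ with $O(1)$ states, and ask for the best upper and lower bounds on the power of polylogarithmic-time nubots. Corollary~\ref{cor:zpp} answers that question. They also grow lines from a binary input with $O(1)$ states in time $O(\log^2 n)$. Chen et al.~\cite{agitation} build squares in time $O(\log^2 n)$ using agitation in place of movement rules. Other restricted ways of growing lines are studied in~\cite{chin,hou}. We know of no earlier improvement of the shape theorem of~\cite{nubots} for general Turing machines.

Several of our tools are adapted from earlier ones. Insertion, synchronization by a moving row, and the plan of folding a line of pixels and then carving it come from~\cite{nubots}. Our synchronization is a variant of the lift synchronization of~\cite{cxw}. Fast folding of monotone paths is analyzed by Kostitsyna, Wood and Woods~\cite{turning}. The benefit of racing many copies is known in biophysics as the redundancy principle~\cite{redundancy}, and computing with sliding rods is an old idea~\cite{drexler}.

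In tile assembly, Soloveichik and Winfree~\cite{sw} relate the number of tile types for a scaled shape to its Kolmogorov complexity, using the idea of unpacking many bits from each type~\cite{acgh}. A fourth-root state bound from nondeterministic transition rules was obtained for squares in tile automata by Alaniz et al.~\cite{alaniz}. Section~\ref{sec:load} uses the same kind of storage and reads it in parallel.

\section{Nubot model description}\label{sec:model}

We use the model of~\cite{nubots} without change.

\subsection{Rules and agitation}

The grid is $\mathbb Z^2$. Two points are adjacent if they differ by $\pm\vx$, $\pm\vy$ or $\pm\vw$, where $\vx=(1,0)$, $\vy=(0,1)$ and $\vw=\vy-\vx$. Rows are parallel to $\vx$ and columns to $\vy$. Each point holds at most one monomer, which has one of finitely many states. Adjacent monomers may share a rigid or a flexible bond. Our constructions use only rigid bonds.

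A rule $(s_1,s_2,b,\vec u)\to(s_1',s_2',b',\vec u')$ acts on two adjacent points with contents $s_1,s_2$, not both empty, bond type $b$ and relative position $\vec u$. If $\vec u'=\vec u$, it may change the states and the bond, and create or delete monomers. Otherwise it is a \emph{movement rule}, and $\vec u'$ is $\vec u$ rotated by $60^\circ$. We then say that the bond \emph{turns} from $\vec u$ to $\vec u'$.

The \emph{agitation set} of a monomer in a given direction is the smallest set containing it that can move one unit that way without a collision or a broken bond. An \emph{agitation step} moves such a set. To apply a movement rule, one ignores the bond between its two monomers, chooses either of them, and moves its agitation set. The rule is \emph{blocked} if that set contains the other monomer.

\subsection{Stability}

A configuration is \emph{stable} if every agitation set is the whole configuration. Agitation then only translates it.

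\begin{lemma}\label{lem:rigid}
A configuration connected by rigid bonds is stable. One of its bonds can turn if and only if it is a bridge of the bond graph and its two sides do not overlap after the turn. Up to translation, the result does not depend on which side moves.
\end{lemma}
\begin{proof}
Agitation sets are unions of rigidly connected components. With one bond ignored there are at most two components. One can move without the other exactly when it does not run into it.
\end{proof}

Until Section~\ref{sec:carve}, all configurations we construct are connected by rigid bonds, so agitation can be ignored.

\subsection{System evolution}

A system evolves as a continuous-time Markov chain in which every applicable transition has rate~$1$. Call a configuration \emph{final} if it is stable and no rule changes it. A \emph{shape} is a finite connected set of grid points, taken up to translation. A system \emph{builds} the shape $S$ in expected time $\tau$ if, started from a single seed monomer, it reaches a final configuration in expected time $\tau$, and this configuration is unique up to translation and occupies $S$.

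Listing many variants of one rule multiplies its rate, and any lower bound on time must account for this. The \emph{growth rate} of a system is the least $\rho\ge1$ such that at most $\rho$ monomer-creating rules share any one left-hand side.

\begin{lemma}\label{lem:time}
Consider at most $M$ jobs, where $M\ge2$.
\begin{enumerate}
\item[(a)] If, from every configuration that can arise, each unfinished job finishes within one time unit with probability at least a fixed $\varepsilon>0$, then all finish in expected time $O(\log M)$.
\item[(b)] If each job needs at most $k$ steps, and its next step always has rate at least $1$, then all finish in expected time $O(k+\log M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The probability that some job is unfinished at time $t$ is at most $M(1-\varepsilon)^{\lfloor t\rfloor}$ in case (a). In case (b) it is at most $M2^ke^{-t/2}$, since a unit exponential $Z$ has $\mathrm E[e^{Z/2}]=2$. Integrate over $t$. (Part (b) is essentially \cite[Lemma~5.2]{nubots}.)
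\end{proof}

\subsection{Programs for shapes}

Fix a universal Turing machine $U$ that has access to fair coins and simulates other machines with polynomial slowdown. A \emph{$(K,T)$-program} for $S$ is a string of at most $K$ bits on which $U$ halts in expected time at most $T$, and prints the bitmap of $S$ whenever it halts. Deterministic programs are a special case. We always take $T\ge K\ge2$.

Let $K(S)$ be the length of a shortest program for $S$. Since one can search through coin sequences, this is the Kolmogorov complexity of $S$ up to an additive constant. A walk around a spanning tree gives every shape an $(O(|S|),|S|^{O(1)})$-program.

\section{Example: a relay}\label{sec:relay}

A \emph{relay} lies in a \emph{lane} of two rows inside a rigid frame. The frame consists of a wall above, a wall below and a post at each end. A \emph{rod} fills the lane except for one column next to one post, and it is bonded to the frame only at the other post. The rod is cut into rigid pieces. Here is a rod of three pieces, anchored on the left, before and after firing; dots are empty points.
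\begin{center}
\begin{minipage}{0.8\textwidth}
\begin{verbatim}
# # # # # # # # # # # # # #      # # # # # # # # # # # # # #
# 1 1 1 1 1 2 2 2 2 3 3 . #      # 1 1 1 1 1 . 2 2 2 2 3 3 #
# 1 1 1 1 2 2 2 2 3 3 3 . #      # 1 1 1 1 . 2 2 2 2 3 3 3 #
# # # # # # # # # # # # # #      # # # # # # # # # # # # # #
\end{verbatim}
\end{minipage}
\end{center}
At a cut in column $a$, the left piece ends in column $a$ of the upper row and column $a-1$ of the lower row. The two pieces share only the vertical bond in column $a$, which we call a \emph{piston}. It \emph{fires} by turning from $-\vy$ to $\vx-\vy$, which moves the pieces one unit apart. The same piston works for a rod anchored on the right.

By Lemma~\ref{lem:rigid}, any one piston can fire. This shifts the part of the rod beyond it by one unit, and leaves two empty points within one column of $a$. The free end now touches the post, so every other piston is blocked for good. Thus a relay fires at most once, and the effect at its free end is the same whichever piston wins.

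\begin{lemma}\label{lem:race}
Suppose that each of $N\ge2^j$ disjoint groups of monomers needs at most $j$ steps to fire a piston, and that its next step always has rate at least $1$. Then some piston fires within expected time $4jN^{-1/j}$.
\end{lemma}
\begin{proof}
The groups use different transitions, so we may drive them by independent Poisson clocks of rate $1$. Put $z=N^{-1/j}\le1/2$. A step takes time at most $2z$ with probability $1-e^{-2z}\ge z$. So a group finishes within time $2jz$ with probability at least $z^j=1/N$, and some group does so with probability at least $1-1/e>1/2$. The same holds in each later interval of length $2jz$.
\end{proof}

\section{System simulation}\label{sec:sim}

We first show that a fast system yields a short and fast program.

\begin{theorem}\label{thm:converse}
Suppose a system with $q\ge2$ states and growth rate $\rho$ builds $S$ in expected time $\tau$. Then $|S|\le2e^{24\rho\tau}$, and $S$ has a $(K,T)$-program with $K=O(q^4)$ and $T=2^{O(\rho\tau+1)}$. If each left-hand side has only $O(1)$ rules, we may take $K=O(q^2\log q)$.
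\end{theorem}
\begin{proof}
A monomer belongs to $12$ ordered pairs of adjacent points. Hence $M$ monomers create new ones at total rate at most $12\rho M$, and the expected number of monomers at time $t$ is at most $e^{12\rho t}$. With probability at least $1/2$ the configuration at time $2\tau$ is final. This gives the bound on $|S|$.

The total rate of all transitions is $O(q^2M)$. So there is a $B=q^22^{O(\rho\tau+1)}$ such that the expected number of transitions by time $2\tau$ is at most $B/4$. By Markov's inequality, the system reaches its final configuration within $B$ transitions with probability at least $1/4$.

There are $O(q^4)$ possible rules, so the rule set and seed can be written in $O(q^4)$ bits. With $O(1)$ rules per left-hand side, $O(q^2\log q)$ bits suffice. Agitation sets can be found by graph search~\cite[Section~4]{nubots}. We can therefore sample $k$ transitions, and test whether the result is final, in expected time $(qk)^c$ for a constant $c$.

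The program works in rounds. In round $i$ it makes $C$ independent runs of $2^i$ transitions, where $(3/4)^C\le2^{-c-1}$. It prints the first final configuration it finds, and so never errs. Once $2^i\ge B$, each round fails with probability at most $2^{-c-1}$, while the cost bound grows by a factor $2^c$ per round. The expected time is thus $(qB)^{O(1)}$.

If $q\le|S|$, this is $2^{O(\rho\tau+1)}$ by the bound on $|S|$. If $q>|S|$, use the spanning-tree program instead.
\end{proof}

The same simulation has two further consequences. A fixed rule set started from $n$ monomers can be simulated in expected time $n^{O(1)}2^{O(\tau)}$. A system that never has more than $M$ monomers can be simulated in expected time $(qM(\tau+1))^{O(1)}$.

\section{Efficient manipulation of lines}\label{sec:lines}

A \emph{line} is a straight bonded path of monomers that spells a word over a fixed alphabet. Its first and last monomers are end markers, and one of them is the \emph{leader}. Temporary scaffolding is placed on one side, the \emph{service side}, within distance $2$. We describe horizontal lines with the service side below. The other cases follow from the grid symmetries $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(-a,-b)$.

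A state is a tuple holding a letter, a position in a fixed list of instructions, and a bounded number of work fields. A monomer can thus take part in several tasks at once. Any fixed sequence of creations, deletions, bond changes and messages in a bounded region is carried out by passing a token, in $O(1)$ steps of rate at least $1$. We call this \emph{local} work. By Lemma~\ref{lem:time}(b), local work done everywhere in parallel takes logarithmic expected time.

Every construction in Sections~\ref{sec:lines} and~\ref{sec:tm} uses $O(1)$ states and has growth rate $O(1)$. In this section $n$ is the length of the given line.

\subsection{Synchronization}

Call a monomer of a path \emph{ready} once it has finished its current task, its path bonds are horizontal and will not change during that task, and the two points below it are reserved for it. Other parts of the path may still be moving.

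\begin{lemma}\label{lem:tick}
Every monomer of the path can be sent a signal, called a \emph{tick}, only after all of them are ready. From that moment, delivering the tick and removing the scaffolding take expected time $O(\log n)$.
\end{lemma}
\begin{proof}
Description: In the finished line, put the leader at $(0,0)$ and the other monomers $X_i$ at $(i,0)$. When $X_i$ is ready it grows a \emph{prop} at $(i,-1)$, and from the prop a \emph{rail monomer} at $(i,-2)$. When the leader is ready it grows a \emph{holder} at $(0,-1)$. Neighboring rail monomers bond, and the first one also bonds to the holder, forming the \emph{hinge}. A prop is deleted once its rail monomer has made these bonds on both sides, or on its one side at the far end.

When the first prop is gone, the hinge may turn from $\vx-\vy$ to $\vx$. This lifts the rail into row $-1$. (A leader at the right end places its holder two points below itself, and the hinge turns from $-\vx$ to $\vw$.) The leader hears the tick when the hinge turns. Monomer $X_i$ hears it on finding its rail monomer directly below, and bonds to it. A rail bond, or the hinge, is dropped once the owners of both its ends have heard. A rail monomer or holder with no such bond left is deleted. Only then does its owner move on to the next instruction.

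Correctness: A maximal bonded stretch of rail keeps a prop at each unfinished end. So the configuration stays connected, and the hinge lies on a cycle until the rail is complete and every prop is gone. At that point it is a bridge and row $-1$ is free, so it turns.

After the lift, a stretch of monomers that have not yet heard keeps its rail bonds, and these tie it to a neighbor that has heard. Later instructions change only bonds between monomers that have moved on. Hence each rail monomer stays below its owner until it is found.

Time analysis: Apart from the single turn, all the work is local.
\end{proof}

Scaffolding left from a tick may block a later move or occupy a point that is needed. It takes part in no later instruction, however, and it disappears in logarithmic time whatever else happens. In every time analysis we first wait for it to go, and we do not mention it again.

We also use trees of lines of bounded depth, in which the leader of a child line is attached to a monomer of its parent. To \emph{synchronize} such a tree, we first send ticks upward: a monomer carrying a child is ready only after the child has ticked. We then send ticks downward: the leader of a child is ready only after its carrier has heard. This takes logarithmic time.

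\subsection{Rewriting}

\begin{lemma}\label{lem:rewrite}
In expected time $O(\log n)$, every letter between the end markers can be replaced by a word of bounded length, possibly empty, determined by that letter and its two neighbors. All movement is along the line.
\end{lemma}
\begin{proof}
Description: Each monomer reads its neighbors, and the line ticks. There follow a bounded number of insertion rounds and one deletion round, each ending in a tick.

To insert between $X$ at $(0,0)$ and $X'$ at $(1,0)$, one rule locks both monomers. They grow helpers $G$ at $(0,-1)$ and $G'$ at $(1,-1)$, form the path $X,G,G',X'$, and drop their own bond. The bond from $X$ to $G$ turns from $-\vy$ to $\vx-\vy$, which moves $G$, $G'$ and the rest of the line one unit right. A new monomer is created at $(1,0)$ and bonded to $X$ and $X'$. The helpers are deleted and the locks released.

Deleting a monomer $Y$ is the reverse of this sequence, and needs $Y$ and both its neighbors. One rule locks $Y$ and its left neighbor. Then $Y$ either locks its right neighbor, if that is free, or gives up at rate $1$. A monomer is ready for the tick when it is free and no operation of the round remains to be done on it or on its two bonds.

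Correctness: Each operation stays in the columns of the monomers it has locked, and no rail spans those columns. Its turn is therefore at a bridge and causes no overlap.

Time analysis: Fix an operation that remains to be done. Only boundedly many other operations hold the monomers it needs. In a bounded number of steps they can finish or give up, and the fixed operation can then be completed. At each moment only boundedly many transitions could interfere with this schedule. It is therefore followed within one time unit with constant probability, and Lemma~\ref{lem:time}(a) applies.
\end{proof}

The lemma also applies to a line that carries perpendicular lines on surviving monomers, provided there is room for them at the smallest spacing reached. To \emph{erase} a child line, we delete all its letters, and then delete its end markers when they meet.

\subsection{Folding}

Call a path \emph{monotone} if its steps lie in $\{\vx,\vx-\vy,\vy,-\vy\}$ and no step $\vy$ is next to a step $-\vy$. Such a path cannot meet itself, and a monomer with two horizontal bonds is alone in its column. Suppose each bond of a path must make at most two turns, and the path is monotone at every intermediate stage. By Lemma~\ref{lem:rigid} no turn is blocked, so all are made in logarithmic time (compare~\cite{turning}). If the path ends up horizontal, a monomer can get ready for a tick as soon as both its bonds are horizontal. The same statements hold with rows and columns exchanged.

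\begin{lemma}\label{lem:comb}
Let $D\ge4$ be a constant. Suppose a line contains marked factors $u_1,\dots,u_r$, each of length at least $2$, separated by gaps of $D-1$ letters. In expected time $O(\log n)$ it can be turned into a \emph{comb}: a horizontal backbone carrying vertical lines, $D$ columns apart, that spell $u_1,\dots,u_r$ upward.
\end{lemma}
\begin{proof}
Each marked monomer grows a copy above itself. After a tick, neighboring copies bond. After another tick, every copy is told to turn, and all but the first copy of each factor are released from the backbone. Each bond between copies then turns from $\vx$ to $\vy$ once it is a bridge.

The copy of $u_i$ is always a staircase within the columns of $u_i$, so nothing is blocked. It ticks once it is vertical, with its service side on the left, and reports this to the backbone. After a backbone tick, we delete from the backbone all but the first monomer of each factor.
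\end{proof}

\subsection{Inflation}

The next lemma squares a length in logarithmic time. A monomer with $O(1)$ states cannot count how often it has divided, so we let growth stop by running into a ceiling.

\begin{lemma}\label{lem:inflate}
Let some letters of a line be marked. In expected time $O(\log n)$, and with $O(n^2)$ monomers, every marked letter $a$ can be replaced by $a^h$. The number $h$ is the same for all marked letters and satisfies $n\le h=O(n)$.
\end{lemma}
\begin{proof}
Put six filler monomers on each side of every letter. Call the result the \emph{floor}, and let it occupy columns $0,\dots,f-1$ of row $0$. Then $n\le f=O(n)$.

\emph{The frame.} Each floor monomer grows three monomers above itself. After a tick, each of the three new rows bonds horizontally. After another tick, the instruction to turn is passed upward and all vertical bonds are dropped except three. These join rows $0,1$ at the left end, rows $1,2$ at the right end, and rows $2,3$ at the left end.

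The three rows now form a zig-zag path. The steps of row $1$ turn from $\vx$ to $\vy$, and those of row $2$ turn from $-\vx$ to $\vw$ to $\vy$. This path is always monotone, with rows and columns exchanged. It ends as a \emph{wall} in rows $1,\dots,2f$ of column $0$, carrying a \emph{ceiling} in row $2f+1$ directly above the floor. The service side of the wall is on the left and that of the ceiling is above. We synchronize floor, wall and ceiling.

\emph{Growth.} A marked letter at $(c,0)$ starts a vertical line $A$ consisting of one pair of monomers, at $(c-1,1)$ and $(c-1,2)$. Its service side is on the left. A pair makes two insertions between its own two monomers, as in Lemma~\ref{lem:rewrite}, and the four monomers become two pairs that do the same. Each insertion lifts the tip of $A$ by one row. Insertions are never blocked until the tip reaches row $2f$, and all are blocked afterwards.

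When the tip touches the ceiling, the ceiling locally starts a second line $B$ in column $c+1$. It grows downward in the same way, with its service side on the right. When the tip of $B$ touches the floor, it bonds there. The monomer at $(c,0)$ is informed, and turns its bond to $A$ from $\vw$ to $\vy$. This slides $A$ into the empty column $c$. All monomers of $A$ and $B$ carry the letter $a$.

\emph{Stopping.} After a bounded number of further local steps, all points of rows $1,\dots,2f$ in columns $c$ and $c+1$ are filled, and every group of dividing monomers is waiting at a blocked turn. A waiting group that finds a monomer of the other line beside it restores its direct bond, deletes its helpers and stops. No such contact exists before $A$ slides, and it exists in every row afterwards. So $A$ and $B$ become plain lines of exactly $2f$ monomers each. We treat them as children of the floor and synchronize.

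\emph{Unfolding.} With a synchronization after each step, we bond the top of each $A$ to the top of its $B$, detach each $B$ from the ceiling, erase the ceiling, and erase the wall. Then the floor bond between $(c,0)$ and $(c+1,0)$ is dropped at every marked letter.

What remains is a single path that runs along the floor, up each $A$ and down each $B$. Its steps $\vy$ turn to $\vx$, and its steps $-\vy$ turn to $\vx-\vy$ and then to $\vx$. The path is always monotone. In particular, the columns of the fillers stay free for the last ticks of $A$ and $B$. When the path is straight it ticks, and we delete the fillers. This gives $h=4f+1$.

Time analysis: Only growth needs comment. Put $d=\lceil\log_2 2f\rceil$. If every line of descent in $A$ completed $d$ divisions, $A$ would have more than $2f$ monomers. So the tip arrives before that happens. Until it does, each line of descent is a job of $O(d)$ steps of rate at least $1$. There are $O(n2^d)$ such jobs over all marked letters, and Lemma~\ref{lem:time}(b) gives expected time $O(\log n)$. The same holds for the lines $B$.
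\end{proof}

\section{Turing machine computations}\label{sec:tm}

\begin{theorem}\label{thm:poly}
For every polynomial-time function $F$ from words to nonempty words there is a fixed rule set that turns a line spelling $v$ into a line spelling $F(v)$. It takes expected time $O(\log|v|)$ and uses $|v|^{O(1)}$ monomers.
\end{theorem}

We count the end markers in $|v|$, so that $|v|\ge2$. The next four subsections contain the proof.

\subsection{Construction overview}

Take a one-tape Turing machine that computes $F$ within $|v|^e$ steps and $|v|^e$ cells, and leaves $F(v)$ on an otherwise blank tape. Record the head and its state in the scanned cell. The next content of cell $i$ is then a function of the contents $c_{i-1},c_i,c_{i+1}$, and a halted tape does not change.

We lay out the computation in \emph{layers} of \emph{blocks}. Blocks $2i-1$ and $2i$ represent cell $i$, and each block has a \emph{symbol}. In an even layer both have the symbol $c_i$. In the next layer they have $(c_{i-1},c_i)$ and $(c_i,c_{i+1})$. In the layer after that, both have the next content of cell $i$. The symbol of a block is thus determined by its parity and by the symbols of its \emph{left and right neighbors} in the previous layer. A block at an end of its layer takes the missing cell to be blank. Let $\Sigma$ be the finite set of symbols.

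Each block will consist of $N$ identical \emph{stations}, and symbols will pass between blocks by relays. The constant $j$ below is fixed in Section~\ref{sec:run} and depends only on the Turing machine.

\subsection{Building the layers}

Write $\square$ for the blank. Append $\square Q$ to $v$ and inflate the letters $Q$ a total of $e+1$ times, so that their number is $\Lambda\ge2|v|^e$. Replace each $Q$ by $\#\square$, and inflate all blanks at once. This gives
\[
v\,\square^L\,(\#\,\square^L)^\Lambda,\qquad L\ge\Lambda .
\]
The factors between the letters $\#$ will be layers $0,\dots,\Lambda$. Layer $0$ is longer than the others, but its surplus is blank.

Replace each tape letter by an odd and an even block letter, and tag the first and last blocks of each layer. Let $B$ be the total number of blocks. Inflate all block letters $j$ times, so that each becomes $N\ge B^j$ copies. Replace each copy by a station of $12$ monomers labelled $0,\dots,11$, and tag the first and last stations of each block. Block boundaries can be recognized because parities alternate.

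Add end markers to the layers, replace each $\#$ by a gap, and apply Lemma~\ref{lem:comb} with $D=12|\Sigma|+4$. Then synchronize. We have used a constant number of operations, so the size is polynomial and the expected time is $O(\log|v|)$.

From now on we exchange rows and columns. The layers are then horizontal and $D$ rows apart, with their service sides below. Their blocks and stations are aligned.

Above each layer we build a \emph{housing} of $4|\Sigma|$ lanes, with a wall below, between and above them. Its bottom wall is bonded to the layer. It has $12|\Sigma|+1$ rows, which leaves two free rows under the next layer.

There is one lane for each symbol $a$, each direction and each parity. It holds one relay for every pair of blocks $i,i+1$ with $i$ of that parity, with posts in the outermost columns of the pair. The direction makes one of the two blocks the \emph{source} and the other the \emph{target}. The rod is anchored at the source end, and has a piston in column $7$ of every source station. Over an unpaired block the lane is solid frame. Every housing monomer is labelled with its original column within its station.

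A station knows its part of this design from its tags. It first creates its monomers, fully bonded to each other. After a synchronization, the bonds of the design that cross station boundaries are made. After another, all bonds outside the design are dropped. The design is connected, so connectivity is never lost. One more synchronization starts the run.

\subsection{Running the layers}\label{sec:run}

Monomers of a layer and its housing with labels $2,\dots,9$ store \emph{messages}, and copy them from adjacent monomers of the same kind. Rods shift by at most one column, so messages never pass between stations. Within a station they can always travel along the walls and along column $4$. That column never has an empty point, since those occur only in columns $1$, $6$, $7$, $8$ and $10$. The remaining rules are as follows.
\begin{enumerate}
\item A station that knows its symbol $a$ issues the message ``own $a$''. The stations of layer $0$ know their symbols from the start.
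\item A piston in a lane for $a$ may fire once its upper monomer holds ``own $a$''.
\item In each target station, the wall monomer in column $4$ under the lane watches the rod monomer above it. If it sees label $3$ or $5$, the relay has fired. It then issues ``left $a$'' or ``right $a$'', according to the side on which the source lies.
\item Each station above layer $0$ grows a two-monomer antenna downward in column $4$. The antenna reads the ``left'' and ``right'' messages from the top wall of the housing below. When the station has heard from each of its neighboring blocks, it computes its symbol and deletes the antenna.
\end{enumerate}

Correctness: By induction on the layer, every message is true of its block. Indeed, a relay for $a$ can fire only if its source has symbol $a$, and a target station sees a shift only if the relay has fired. Each relay is used once, so a slow station can do no harm: its messages are still true, and its piston is blocked.

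Time analysis: First wait until all stations have started and all antennae exist. Call a relay \emph{due} if its lane is for the symbol of its source. At most $2B$ relays are due. Suppose that some due relay has not fired, and choose one in the lowest possible layer. All due relays in the layer below have fired.

Until the next firing anywhere, no housing changes shape and messages only accumulate. So each of the $N$ source stations of the chosen relay can fire its piston by a fixed sequence of steps. It sees the shifted rods in the housing below, passes the messages to its antenna, computes its symbol, and passes that to the piston. The length of this sequence is bounded by a constant $j$ that depends only on $\Sigma$. Each step has rate at least $1$, and different stations use different monomers.

By Lemma~\ref{lem:race}, the next firing comes within expected time $4jN^{-1/j}\le4j/B$. All due relays have therefore fired within expected time $8j$. In a further $O(\log|v|)$ expected time, every station has received all its messages.

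\subsection{Removing the layers}

A station is ready for the next synchronization when it knows its symbol, has no antenna, and has heard from its own housing about each neighboring block. When all stations are ready, all due relays have fired, so no rod will move again.

Each station now bonds together all housing monomers that lie in its twelve columns. This is local work, as every rod monomer touches a wall. After a synchronization each station supports its own part of the housing, and deletes it.

With further synchronizations we erase every layer but the last, and then the backbone. We fold the last layer back to the direction of the original line and tick. Since $\Lambda\ge2|v|^e$, its symbols describe the halted tape. Rewriting keeps one monomer for each nonblank cell, which leaves $F(v)$. Each of these steps takes expected time $O(\log|v|)$. This proves Theorem~\ref{thm:poly}.\qed

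\subsection{Arbitrary running times}

The letters of $F(v)$ can tell every monomer which instruction comes next, so these computations can be chained and repeated.

\begin{theorem}\label{thm:general}
For every Turing machine with coins there is a fixed rule set with the following property. If the machine halts on $v$ in expected time $T$, the rule set turns a line spelling $v$ into a line spelling an output of the machine on $v$, in expected time $O(\log(|v|+T))$.
\end{theorem}
\begin{proof}
Use Theorem~\ref{thm:poly} to append $m=|v|$ padding letters. Then repeat the following round. Each padding letter chooses a random bit by two competing rules, and the line ticks. Apply Theorem~\ref{thm:poly} to the function that runs the machine for $m$ steps with these coins. It returns the output if the machine halts, and otherwise returns $v$ with $m^2$ padding letters.

A round takes expected time $O(\log m)$, and $\log m$ doubles from round to round. The rounds up to the first with $m\ge2T$ therefore cost $O(\log(|v|+T))$ in total. The $k$th round after that one costs $2^k$ times as much. By Markov's inequality it is reached with probability at most $2^{-2^{k-1}}$, so the series converges.
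\end{proof}

If the machine is deterministic, the number of monomers is always polynomial in $|v|+T$.

Following~\cite{cxw}, a rule set \emph{decides} a language if it turns each line of $n$ input bits into a single monomer that holds the correct answer. We require that no other final configuration be reachable.

\begin{corollary}\label{cor:zpp}
Let $\tau(n)\ge\log n$. A language is decided by a nubot rule set in expected time $O(\tau(n))$ if and only if it is decided by a zero-error randomized Turing machine in expected time $2^{O(\tau(n))}$. In particular, logarithmic nubot time equals $\mathrm{ZPP}$.
\end{corollary}
\begin{proof}
For one direction, the end monomers of the input detect an empty neighbor and add end markers. We apply Theorem~\ref{thm:general} and delete the markers. The other direction is the simulation of Section~\ref{sec:sim}.
\end{proof}

\section{Computable shapes and patterns}\label{sec:shapes}

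\begin{theorem}\label{thm:shape}
A shape with a $(K,T)$-program can be built in expected time $O(\log T)$ by a system with $O(K^{1/4})$ states and growth rate $O(1)$. The same time can be achieved with $O(\sqrt{K/\log K})$ states and $O(1)$ rules for each left-hand side. All constants are absolute. The system works with or without agitation, and all adjacent monomers of the final configuration are bonded.
\end{theorem}

The proof has three parts. The seed grows into a line spelling the program $p$. Theorem~\ref{thm:general} turns this line into a list of pixels. The list is then folded into a rectangle, from which the shape is carved. Only the first part depends on the shape.

\subsection{Loading the program}\label{sec:load}

Let $q=2^r$ be the least power of two with $q^4>K$. Pad $p$ with a one and then zeros to $q^4$ bits, and index these bits as $p[a,b,c,d]$ with $a,b,c,d\in\{0,1\}^r$. The seed writes $1^r$ one monomer at a time, using $O(r)$ states and expected time $O(r)$.

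By Theorem~\ref{thm:general}, in expected time $O(r)$ this line becomes a \emph{query word} with $q^4$ records for each pair $(a,b)$. A record has two adjacent central monomers. On their left are $a$ in binary and a blank field, and on their right are $b$ and a blank field.

In every record, one token reads $a$ bit by bit and leaves the left central monomer in a state $\alpha_a$. Another leaves the right one in a state $\beta_b$. For all $a,b,c,d$ the system has the rule
\[
(\alpha_a,\ \beta_b,\ \mathsf{rigid},\ \vx)\ \to\ (\gamma_c,\ \delta_{d,\,p[a,b,c,d]},\ \mathsf{rigid},\ \vx).
\]
After one of these rules is applied, tokens write $c$, $d$ and the bit $p[a,b,c,d]$ into the blank fields. The line ticks when all records are done. No monomer ever holds more than one string, of at most $r+1$ bits, so $O(q)$ states suffice. These rules create no monomers, and by Lemma~\ref{lem:time}(b) the stage takes expected time $O(r)$.

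Each record draws $(c,d)$ uniformly and independently. The probability that some bit of $p$ is missed is at most
\[
q^4(1-q^{-2})^{q^4}\le q^4e^{-q^2}<1/2 .
\]
We apply Theorem~\ref{thm:poly} to the function that returns $p$ if every bit was seen, and a fresh query word otherwise. The expected number of attempts is at most $2$. So $p$ is loaded without error in expected time $O(r)=O(\log K)$, using $O(K^{1/4})$ states.

For the second claim of the theorem, choose the least $q=2^r$ with $2rq^2>K$. Give each pair $(\alpha_a,\beta_b)$ a single rule, whose outputs $c,d$ are $2r$ bits of the padded program. One attempt then reads all of $p$, and $q=O(\sqrt{K/\log K})$.

\subsection{Folding}

Place $S$ in a rectangle $R=\{1,\dots,W\}\times\{0,\dots,H\}$ so that it avoids row $0$, with $W$ odd and $W,H\ge3$. We regard $R$ as a graph under grid adjacency. It is a triangulated disk.

Apply Theorem~\ref{thm:general} to a machine that runs $p$ and writes one factor for each column $c$ of $R$. The factor lists the pixels $(c,1),\dots,(c,H)$, preceded by a \emph{dummy} letter if $c$ is even. The letter for a pixel records whether it is in $S$, the parities of its two coordinates, and which of its neighbors lie in $R$. This takes expected time $O(\log T)$, and $R$ has size $T^{O(1)}$.

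Raise the factors into a comb by Lemma~\ref{lem:comb}. Delete the gaps from the backbone, letting the outermost remaining monomers act as its end markers, and tick. The backbone is now row $0$ of $R$, and its monomers take their labels from the columns they carry. The columns stand side by side, with the even ones one row too high.

For each even $c$, bond the monomers at $(c-1,2)$ and $(c,2)$, and then delete the dummy at $(c,1)$. Column $c$ now hangs from this one bond, its \emph{latch}, above an empty point. After one more backbone tick, each latch turns from $\vx$ to $\vx-\vy$ and lowers its column into place. The monomers of the rectangle will detect this move. It tells them that the backbone has stopped contracting, so that carving is safe.

\subsection{Bonding and carving}\label{sec:carve}

This step follows the idea of~\cite[Section~6.5]{nubots}. Each monomer seeks a bond in every direction in which it has a neighbor in $R$. Backbone monomers begin after their last tick, and each bonds to the monomer directly above it.

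Bonds between columns need both monomers to be seeking them. They also need different column parities, and row parities that fit the relative position: equal for a horizontal pair and different for a diagonal pair. These conditions fail all along a raised column, and hold all along a lowered one.

A monomer is \emph{full} when it has all its bonds and has moved on from its last tick. A bond between two full monomers is marked at both ends. A monomer is \emph{closed} when all its edges in $R$ are marked. A closed monomer of $S$ enters a fixed inert state. Any other closed monomer deletes itself at rate at least $1$, whatever its surroundings.

Deletion may disconnect the configuration, and agitation may then move the pieces. We show that this does no harm. Let $G$ be the graph of all edges of $R$ that have been bonded so far, including the latches and edges at deleted monomers. From the last backbone tick onward, $G$ is connected and spans $R$.

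\begin{lemma}\label{lem:carve}
If an edge $uv$ of $R$ is not in $G$, then $u$ and $v$ are joined by a path in $G$ that contains no closed monomer.
\end{lemma}
\begin{proof}
Call a triangle of $R$ incomplete if one of its edges is not in $G$. Let $I$ be the set of vertices of incomplete triangles. No vertex of $I$ is closed, and $u,v\in I$. Let $X$ be the component of $u$ in the subgraph of $G$ induced by $I$. Let $E$ be the set of edges of $R$ that are not in $G$ and have exactly one end in $X$.

A complete triangle has no edge in $E$. In an incomplete triangle all three vertices lie in $I$, so every edge with exactly one end in $X$ belongs to $E$. Such a triangle therefore has zero or two edges in $E$. Every cycle of $R$ is a sum of triangles modulo $2$, so every cycle has an even number of edges in $E$.

If $v\notin X$, then $uv$ and a path in $G$ from $u$ to $v$ form a cycle with exactly one edge in $E$. Hence $v\in X$.
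\end{proof}

Correctness: Suppose that no wrong bond has formed so far. By Lemma~\ref{lem:carve}, two monomers that still have to bond are joined by existing rigid bonds. They are therefore in the same relative position as if nothing had been deleted. In particular, the empty point under a raised column remains enclosed by its six neighbors, and nothing can drift into it.

Every new bond involves a monomer of an odd column or of the backbone. A point toward which such a monomer seeks a bond holds its true partner, holds a monomer of a raised column with the wrong row parity, or is one of the enclosed empty points. So no wrong bond ever forms.

A raised column has no bond to other monomers except its latch, and in moving down it enters only the enclosed point. So its latch is never blocked. Eventually every edge of $R$ is bonded, every monomer is closed, and every monomer outside $S$ is deleted. Bonds within $S$ are never dropped and $S$ is connected. What remains is $S$, fully bonded, and no rule applies.

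Time analysis: Every latch turns at rate at least $1$. After that, bonding, marking and deletion are each local work. The expected time is $O(\log|R|)=O(\log T)$. This proves Theorem~\ref{thm:shape}.\qed

\subsection{Consequences}

\begin{corollary}\label{cor:source}
Let a connected shape of size at most $\sqrt n\times\sqrt n$ have its pixels decided in time $t$ by a Turing machine with $s$ instructions. Then it can be built in expected time $O(\log n+\log t)$ with $O((s\log s+\log n)^{1/4})$ states.
\end{corollary}
\begin{proof}
If $s\le n$, running the machine on every pixel is a program with $K=O(s\log s+\log n)$ and $T=(nt)^{O(1)}$. If $s>n$, the bitmap itself gives a program with $K=O(n)$ and $T=n^{O(1)}$. Apply Theorem~\ref{thm:shape}.
\end{proof}

Theorems~\ref{thm:converse} and~\ref{thm:shape} together give the following.

\begin{corollary}\label{cor:optimal}
For every shape $S$, the least number of states needed to build it is $\Theta(K(S)^{1/4})$. For $q\ge2$ and $\tau\ge1$, a system of growth rate $O(1)$ can build $S$ with $O(q)$ states in expected time $O(\tau)$ if and only if $S$ has an $(O(q^4),2^{O(\tau)})$-program.
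\end{corollary}

Pixels may also carry colors from a fixed palette, which the final states retain. For the $n\times n$ patterns of~\cite[Theorem~7.1]{nubots}, this gives expected time $O(\log n)$ in place of $O(\log^{\ell+1}n)$, where $O(\log^\ell n)$ is the time to compute a pixel. However, that construction stays inside the pattern and avoids synchronization, and ours does neither.

\section{Discussion and future work}\label{sec:discussion}

In the nubot model, the number of states measures the length of a program, and the assembly time measures the logarithm of its running time. Woods et al.~\cite[Section~8]{nubots} ask whether polylogarithmic-time nubots can be simulated in polylogarithmic parallel time. By Theorem~\ref{thm:poly}, a fixed rule set with polynomially many monomers solves a $\mathrm P$-complete problem in logarithmic time. A simulation in $\mathrm{NC}$ would therefore imply $\mathrm P=\mathrm{NC}$.

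Our construction uses a workspace polynomial in the running time of the program, which can be far larger than the shape. This is unavoidable in general. By Section~\ref{sec:sim}, a system with few monomers that finishes quickly yields a program that is fast as well. It remains open whether the particular patterns of~\cite[Theorem~7.1]{nubots} can be built in time $O(\log n)$ inside their own borders.

The relay depends on a feature of the model: a long rod moves as fast as a single monomer. Our results show how much power this assumption carries. It would be interesting to find the optimal time when rates decrease with the number of monomers moved. We also do not know whether the speed-up survives when agitation is the only source of movement, as in~\cite{agitation}.

\begin{thebibliography}{99}

\bibitem{acgh} L.~Adleman, Q.~Cheng, A.~Goel and M.-D.~Huang. Running time and program size for self-assembled squares. In \emph{STOC}, 2001.

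\bibitem{alaniz} R.~M.~Alaniz, D.~Caballero, S.~C.~Cirlos, T.~Gomez, E.~Grizzell, A.~Rodriguez, R.~Schweller, A.~Tenorio and T.~Wylie. Building squares with optimal state complexity in restricted active self-assembly. In \emph{SAND}, 2022.

\bibitem{agitation} H.-L.~Chen, D.~Doty, D.~Holden, C.~Thachuk, D.~Woods and C.-T.~Yang. Fast algorithmic self-assembly of simple shapes using random agitation. In \emph{DNA 20}, 2014. arXiv:1409.4828.

\bibitem{cxw} M.~Chen, D.~Xin and D.~Woods. Parallel computation using active self-assembly. \emph{Natural Computing}, 2015. arXiv:1405.0527.

\bibitem{chin} Y.-R.~Chin, J.-T.~Tsai and H.-L.~Chen. A minimal requirement for self-assembly of lines in polylogarithmic time. \emph{Natural Computing}, 2018.

\bibitem{drexler} K.~E.~Drexler. \emph{Nanosystems: Molecular Machinery, Manufacturing, and Computation}. Wiley, 1992.

\bibitem{hou} C.-Y.~Hou and H.-L.~Chen. An exponentially growing nubot system without state changes. In \emph{UCNC}, 2019.

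\bibitem{turning} I.~Kostitsyna, C.~Wood and D.~Woods. Turning Machines: a simple algorithmic model for molecular robotics. In \emph{DNA 26}, 2020. arXiv:2009.00755.

\bibitem{redundancy} F.~Paquin-Lefebvre, S.~Toste and D.~Holcman. How large should be the redundant numbers of copy to make a rare event probable. arXiv:2206.12687, 2022.

\bibitem{sw} D.~Soloveichik and E.~Winfree. Complexity of self-assembled shapes. \emph{SIAM Journal on Computing}, 2007.

\bibitem{nubots} D.~Woods, H.-L.~Chen, S.~Goodfriend, N.~Dabby, E.~Winfree and P.~Yin. Active self-assembly of algorithmic shapes and patterns in polylogarithmic time. In \emph{ITCS}, 2013. arXiv:1301.2626.

\end{thebibliography}

\end{document}
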